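\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{nota}[theorem]{Notation}
\newtheorem*{theorem*}{Theorem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cof}{cf}

\title{Indecomposable decompositions, superstability and pure-semisimple categories}
\author{Claude}
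\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16D70, 18E10, 18C35. Secondary: 03C45, 03C48, 03E75.}

\begin{document}

\begin{abstract}
We prove that in an accessible additive category with directed colimits, the existence of indecomposable decompositions implies their uniqueness. No finiteness or exactness assumption is needed.

\begin{theorem*}
For an accessible additive category $\A$ with directed colimits the following are equivalent.
\begin{enumerate}
\item Every object is a direct sum of indecomposable objects.
\item Directed colimits of split monomorphisms split, and every nonzero object has an indecomposable summand.
\item There is a set of objects with local endomorphism rings such that every object is a direct sum of copies of them, with uniquely determined multiplicities.
\end{enumerate}
A Grothendieck category with these properties is locally noetherian.
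\end{theorem*}

For the category of modules over a ring, these conditions amount to superstability with respect to pure embeddings. We show that superstability with respect to all embeddings behaves in the opposite way.

\begin{theorem*}
Over every field there is a superstable Grothendieck category in which all injectives are direct sums of copies of one indecomposable, and which has no simple, monoform or nonzero finitely generated object.
\end{theorem*}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two classical theorems derive a finiteness condition from the existence of direct sum decompositions. By Matlis and Papp, a ring is left noetherian if and only if its injective left modules are direct sums of indecomposables. By Zimmermann-Huisgen \cite{zim}, a ring is left pure-semisimple if and only if all its left modules are direct sums of indecomposables. In the second case the indecomposables are finitely generated and have local endomorphism rings, so the decompositions are unique.

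Mazari-Armida \cite{maz} identified both classes of rings with a model-theoretic dividing line. The left noetherian rings are those whose modules are superstable under embeddings, and the left pure-semisimple rings are those whose modules are superstable under pure embeddings. This was extended to other classes of modules in \cite{maro}. It is suggested in \cite{maz} that superstability should be of use in algebra itself.

This paper uses the non-structure side of superstability to extend the second classical theorem to categories where its known proofs are unavailable. We work in an arbitrary accessible additive category with directed colimits. Examples are sheaves of modules on any ringed site, quasi-coherent sheaves on any scheme, contramodules, and every other locally presentable additive category. A pure embedding of modules is the same as a directed colimit of split embeddings. So we call a category \emph{pure-semisimple} if directed colimits of split monomorphisms split.

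\textbf{Theorem \ref{main}.} \textit{For an accessible additive category $\A$ with directed colimits the following are equivalent.
\begin{enumerate}
\item Every object is a direct sum of indecomposable objects.
\item $\A$ is pure-semisimple and every nonzero object has an indecomposable summand.
\item There is a set of objects with local endomorphism rings such that every object is a direct sum of copies of them, with uniquely determined multiplicities.
\end{enumerate}
If $\A$ is a Grothendieck category, one can add:
\begin{enumerate}
\item[(4)] Every object is a direct sum of noetherian objects.
\end{enumerate}}

Condition (1) places no bound on the size of the indecomposables and no restriction on their endomorphism rings. The proof is in ZFC. We also characterize pure-semisimplicity when there need not be any indecomposables (Theorem \ref{pss}). We show that every pure-semisimple Grothendieck category is the product of a locally noetherian category and a category without indecomposables (Theorem \ref{product}). The method applies as well to every class of modules closed under direct sums and direct limits (Corollary \ref{modules}).

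For locally finitely presented Grothendieck categories, Theorem \ref{main} belongs to the classical theory; see \cite{ste68}, \cite{sim}, \cite{zim} and \cite{cb}. There one passes to a functor category in which the pure-injective objects become injective. For flat modules, the flat cotorsion modules play a similar role \cite{guhe}. Both approaches need a supply of finitely presented objects, and the categories of Theorem \ref{main} may have none except zero. Stenstr\"om \cite[Theorem 3]{ste68} showed that a Grothendieck category whose injectives decompose into indecomposables is locally noetherian, provided that it satisfies Grothendieck's axiom AB6; see also \cite{roos} and \cite{kra}. For Grothendieck categories, the new content of Theorem \ref{main} is that AB6 is not needed. Uniqueness theorems in additive categories which assume local endomorphism rings and conditions on coproducts can be found in \cite{bre}.

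One cannot remove AB6 by studying only the injectives. It is known that quasi-coherent sheaves on a locally noetherian scheme have decomposable injectives, although they need not form a locally noetherian category (see \cite{kan} and \cite[2.10]{goo}). Those categories are still glued from noetherian pieces, and each of their indecomposable injectives is the hull of a monoform object. Our second result shows that none of this holds in general.

\textbf{Theorem \ref{example}.} \textit{For every field $k$ there is a $k$-linear Grothendieck category $\G_k$ with an indecomposable injective $E$ such that:
\begin{enumerate}
\item The injective objects are exactly the direct sums of copies of $E$.
\item $\G_k$ has uniqueness of limit objects in every infinite dimension. In particular, it is superstable.
\item $\G_k$ has no monoform object, no simple object and no nonzero finitely generated object.
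\item The only localizing subcategories are $0$ and $\G_k$.
\end{enumerate}}

Grothendieck categories without monoform objects were constructed by Kanda \cite{kan2}. The point here is that (1) and (3) can hold together.

The main step in Theorem \ref{main} is the following. From a chain of split monomorphisms with a non-split colimit we build one large object, using ladders on a stationary set. The object has a filtration that splits at ordinals of one cofinality, which forces its indecomposable summands to be small. The same filtration fails to split at ordinals of another cofinality, so the object is not a direct sum of small objects.

Ladder constructions come from Shelah's work on unsuperstable theories \cite{sh} and from the theory of almost free modules \cite{ekme}. Our object is a version of the tree modules of \cite{sar}, and stationary sets are used on related splitting problems in \cite{basa}. The passage from split colimits to local endomorphism rings is known for modules by \cite{gogu} and \cite{ansa}, and for topologically agreeable categories by \cite{post}. We give a short proof that needs no such hypothesis.

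Section 2 collects background. Section 3 constructs $\G_k$. Section 4, which is independent of Section 3, contains the results on pure-semisimple categories.

\section{Preliminaries}

\subsection{Accessible categories}
Our reference is \cite{adro}. Let $\kappa$ be an infinite regular cardinal. An object $X$ is \emph{$\kappa$-presentable} if $\Hom(X,-)$ preserves $\kappa$-directed colimits. A category is \emph{accessible} if, for some $\kappa$, it has $\kappa$-directed colimits and a set of $\kappa$-presentable objects of which every object is a $\kappa$-directed colimit. A \emph{$\theta$-chain} is a diagram indexed by the ordinal $\theta$. Its maps need not be monomorphisms.

\begin{fact}[{\cite[Chapters 1 and 2]{adro}, \cite[\S 4]{cb}}]\label{acc}\
\begin{enumerate}
\item Every object of an accessible category is $\kappa$-presentable for all sufficiently large regular $\kappa$. The $\kappa$-presentable objects are closed under retracts and under those colimits of diagrams of size less than $\kappa$ that exist.
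\item In a category with directed colimits, a class of objects closed under colimits of $\theta$-chains for all infinite regular $\theta$ is closed under directed colimits.
\item Let $\PP$ be a small full additive subcategory of finitely presented objects in a locally finitely presented abelian category. Let $\F$ be the full subcategory of directed colimits of objects of $\PP$. Then $\F$ is closed under directed colimits. Every functor from $\PP$ to a category with directed colimits extends to a functor on $\F$ that preserves directed colimits.
\end{enumerate}
\end{fact}

We also use that for infinite regular cardinals $\theta<\kappa$, the ordinals below $\kappa$ of cofinality $\theta$ form a stationary set. That is, they meet every closed unbounded set (\emph{club}).

\subsection{Grothendieck categories}
A Grothendieck category is a cocomplete abelian category with a generator and exact directed colimits. Such a category is accessible and has injective hulls. Each of its localizing subcategories has the form $\{X:\Hom(X,I)=0\}$ for an injective $I$; see \cite{ste75}.

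An object is \emph{finitely generated} if it is not a directed union of proper subobjects. A nonzero finitely generated object has a simple quotient. A nonzero object is \emph{uniform} if any two nonzero subobjects have nonzero intersection. A nonzero object $H$ is \emph{monoform} if there is no nonzero subobject $N$ such that $H$ and $H/N$ have isomorphic nonzero subobjects. Simple objects are monoform, and monoform objects are uniform \cite[\S 3]{kan}.

\subsection{Limit objects}
The objects of Section 3 are vector spaces with extra structure. We use the definitions of \cite[\S 2.2]{maz}, with dimension in place of cardinality.

\begin{defin}
Let $\lambda$ be infinite and let $N\subseteq M$ have dimension $\lambda$. Then $M$ is \emph{universal over} $N$ if every extension of $N$ of dimension $\lambda$ embeds in $M$ over $N$.

A \emph{limit object} of dimension $\lambda$ is the union of a continuous increasing chain $(M_i)_{i<\alpha}$ of objects of dimension $\lambda$, where $\alpha<\lambda^+$ is a limit ordinal and each $M_{i+1}$ is universal over $M_i$.

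There is \emph{uniqueness of limit objects} in dimension $\lambda$ if there is exactly one up to isomorphism. The category is \emph{superstable} if this holds for all large $\lambda$.
\end{defin}

\subsection{Notation}
Direct sum means coproduct. A \emph{summand} of $X$ is the image of an idempotent endomorphism, together with its split monomorphism into $X$. An object is \emph{indecomposable} if it is nonzero and its only idempotent endomorphisms are $0$ and $1$. We write $\Add(M)$ for the class of summands of direct sums of copies of $M$.

\section{A superstable category without noetherian objects}

Fix a field $k$. ``Almost all'' means all but finitely many. A \emph{word} is a finite sequence of natural numbers. Given operators $a_n$ ($n<\omega$) and a word $w=n_1\cdots n_r$, put $a_w=a_{n_r}\cdots a_{n_1}$. For the empty word put $a_\emptyset=1$.

\begin{defin}
An object of $\G_k$ is a vector space $X$ with linear maps $a_n:X\to X$ for $n<\omega$ and a linear map $s:X\to X^\omega/X^{(\omega)}$ such that for every $x\in X$:
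\begin{enumerate}
\item $a_wx=0$ for almost all words $w$.
\item If $(x_n)_{n<\omega}$ represents $s(x)$, then for almost all $n$ we have $a_nx_n=x$ and $a_mx_n=0$ for every $m\neq n$.
\end{enumerate}
The morphisms are the linear maps that commute with $s$ and with every $a_n$.
\end{defin}

Throughout this section $(x_n)_n$ denotes a representative of $s(x)$.

\begin{lemma}
$\G_k$ is a Grothendieck category. Kernels and colimits are computed on the underlying vector spaces.
\end{lemma}
\begin{proof}
The functor $X\mapsto X^\omega/X^{(\omega)}$ is exact. Hence the kernel and the cokernel of a morphism inherit the structure, and so does a direct sum of objects. Conditions (1) and (2) are preserved in each case, and a bijective morphism is an isomorphism. So $\G_k$ is a cocomplete abelian category with exact directed colimits.

Given $x\in X$, close $\{x\}$ under the $a_n$ and under taking the terms of one representative of $s(y)$ for each $y$. The span of the resulting countable set is a subobject. So the objects of countable dimension generate $\G_k$.
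\end{proof}

\begin{nota}
Put $X^\circ=\bigcap_n\ker a_n$. This is a subspace of $X$, but in general not a subobject.

For a vector space $U$, let $E(U)=\bigoplus_w w\otimes U$, with one copy of $U$ for each word $w$. The operator $a_n$ deletes an initial letter $n$ and kills the words that do not begin with $n$. The sequence $(nw\otimes u)_n$ represents $s(w\otimes u)$. This is an object of $\G_k$. Put $E=E(k)$, so that $E(U)$ is a direct sum of $\dim U$ copies of $E$.
\end{nota}

Every nonzero subobject of $X$ contains a nonzero element of $X^\circ$. Indeed, take $x\ne0$ in it and a longest word $w$ with $a_wx\neq0$. Since $E(U)^\circ=\emptyset\otimes U$, the object $E$ is uniform.

Call a linear map $\varphi:X\to U$ \emph{admissible} if for every $x\in X$ we have $\varphi(x_n)=0$ for almost all $n$.

\begin{lemma}\label{cofree}
The morphisms $X\to E(U)$ are exactly the maps
\[ \hat\varphi(x)=\sum_w w\otimes\varphi(a_wx)\]
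with $\varphi:X\to U$ admissible.
\end{lemma}
\begin{proof}
A linear map $X\to E(U)$ commutes with the $a_n$ if and only if it equals $\hat\varphi$, where $\varphi$ is its component at the empty word. Given $x$, condition (2) shows that for almost all $n$
\[\hat\varphi(x_n)=\emptyset\otimes\varphi(x_n)+\sum_w nw\otimes\varphi(a_wx).\]
The last sum is the $n$-th term of a representative of $s(\hat\varphi(x))$. So $\hat\varphi$ commutes with $s$ if and only if $\varphi$ is admissible.
\end{proof}

\begin{lemma}\label{extend}
Let $X$ be a subobject of $Y$ and let $X'=\{y\in Y: a_ny\in X\text{ for all }n\}$. Every linear map $X'\to U$ that is admissible on $X$ extends to an admissible map $Y\to U$.
\end{lemma}
\begin{proof}
Choose a basis $B$ of a vector space complement of $X$ in $Y$. For $b\in B$ fix a representative $(b_n)_n$ of $s(b)$ and a cofinite set $I_b\subseteq\omega$ on which the equations in (2) hold.

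The vectors $b_n$ with $b\in B$ and $n\in I_b$ are linearly independent modulo $X'$. Indeed, if $\sum c_{b,n}b_n\in X'$, then applying $a_m$ gives $\sum_b c_{b,m}b\in X$, so all $c_{b,m}$ vanish. We can therefore extend the given map so that it kills all these vectors. The admissibility condition then holds for the elements of $X$ and of $B$, and by linearity for all elements of $Y$.
\end{proof}

\begin{lemma}\label{inj}
Every $E(U)$ is injective, and every $X\in\G_k$ has an essential embedding into $E(X^\circ)$. Moreover, $X$ is injective if and only if:
\begin{itemize}
\item[$(*)$] for all $x\in X$ and $n<\omega$ there is $y\in X$ with $a_ny=x$ and $a_my=0$ for $m\neq n$.
\end{itemize}
\end{lemma}
\begin{proof}
The first assertion follows from Lemmas \ref{cofree} and \ref{extend}.

Apply Lemma \ref{extend} to $0\subseteq X$ to get an admissible $\varphi:X\to X^\circ$ that is the identity on $X^\circ$. Then $\hat\varphi$ maps $X^\circ$ isomorphically onto $E(X^\circ)^\circ$. Thus its kernel is zero and its image meets every nonzero subobject.

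If $X$ is injective then $X\cong E(X^\circ)$, which satisfies $(*)$. Conversely, assume $(*)$. The image of $\hat\varphi$ contains $\emptyset\otimes X^\circ$. If $\hat\varphi(x)=w\otimes u$ and $y$ is as in $(*)$, then $\hat\varphi(y)=nw\otimes u+\emptyset\otimes\varphi(y)$. By induction on the length of words, $\hat\varphi$ is onto.
\end{proof}

\begin{theorem}\label{example}
The category $\G_k$ and its indecomposable injective $E$ have the following properties.
\begin{enumerate}
\item The injective objects are exactly the direct sums of copies of $E$.
\item $\G_k$ has uniqueness of limit objects in every infinite dimension. In particular, it is superstable.
\item $\G_k$ has no monoform object, no simple object and no nonzero finitely generated object.
\item The only localizing subcategories are $0$ and $\G_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This follows from Lemma \ref{inj}.

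(2) Every object of dimension at most $\lambda$ embeds in $E^{(\lambda)}$. So if $N$ is injective of dimension $\lambda$, then $N\oplus E^{(\lambda)}$ is universal over $N$. Hence limit objects of dimension $\lambda$ exist.

Let $M=\bigcup_{i<\alpha}M_i$ be any one of them. The extension $E(M_i^\circ)\oplus E^{(\lambda)}$ of $M_i$ embeds in $M_{i+1}$ over $M_i$. So $M$ satisfies $(*)$ and $\dim M^\circ=\lambda$. Therefore $M\cong E^{(\lambda)}$.

(3) It is enough to exclude monoform objects. A monoform $H$ is uniform, so by (1) we may assume $H\subseteq E$. Then $H$ contains the empty word, and hence contains the one-letter word $n$ for almost all $n$. Fix such an $n$, and let $\varphi:E\to k$ take the coefficient of the word $n$.

The map $\varphi$ is admissible, and $\hat\varphi(\emptyset)=0$ and $\hat\varphi(n)=\emptyset$. So $N=H\cap\ker\hat\varphi$ is nonzero, and $H/N$ is isomorphic to a nonzero subobject of $E$. This subobject meets $H$ because $E$ is uniform. Thus $H$ is not monoform.

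(4) Every nonzero injective has $E$ as a summand, and so is a cogenerator.
\end{proof}

\begin{remark}
Condition $(*)$ passes to quotients and to directed colimits. So $\G_k$ is hereditary, and its injectives are closed under directed colimits, as they are over a noetherian ring. By (3) and (4), no nonzero Gabriel quotient of $\G_k$ is locally noetherian or has Gabriel dimension.
\end{remark}

\section{A characterization of pure-semisimple categories}

The following is assumed throughout this section. The main case is $\A=\B$.

\begin{hypothesis}\label{hyp}
$\B$ is an accessible additive category with directed colimits. $\A$ is a full subcategory closed under isomorphisms, finite direct sums and directed colimits. Presentability is measured in $\B$.
\end{hypothesis}

It follows that $\A$ has arbitrary direct sums. It is also closed under summands, since the image of an idempotent $e$ is the colimit of the $\omega$-chain all of whose maps are $e$. In particular, a split monomorphism of $\A$ has a cokernel in $\A$.

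\begin{defin}
$\A$ is \emph{pure-semisimple} if for every directed system of split monomorphisms $A_i\to B_i$ in $\A$, the map $\varinjlim A_i\to\varinjlim B_i$ is a split monomorphism.
\end{defin}

The retractions in this definition are not required to be compatible.

\subsection{The functor attached to a chain}\label{functor}
Fix an infinite regular cardinal $\theta$ and a $\theta$-chain $(C_i)_{i<\theta}$ in $\A$, with maps $f_{ij}:C_i\to C_j$ for $i\le j$. Since $\A$ need not have elements or cokernels, we carry out our constructions with abelian groups and then transfer them to $\A$.

Consider the category of functors $\theta^{\mathrm{op}}\to\mathrm{Ab}$. Let $P_i$ be the functor with $P_i(j)=\Z$ for $j\le i$ and $P_i(j)=0$ for $j>i$, with identity maps between the copies of $\Z$. Then $\Hom(P_i,F)=F(i)$. Let $\PP$ consist of the finite direct sums of the $P_i$, and let $\F$ consist of the directed colimits of objects of $\PP$.

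The chain defines an additive functor $\PP\to\A$ with $P_i\mapsto C_i$. By Fact \ref{acc}.(3) it extends to a functor
\[\Phi:\F\to\A\]
that preserves directed colimits. This functor preserves finite direct sums, so it is additive. An element $x\in F(i)$ gives a map $\Phi(x):C_i\to\Phi(F)$. If $i\le j$ and $x$ is the image of $y\in F(j)$, then $\Phi(x)=\Phi(y)f_{ij}$.

Each functor used below is a decreasing family of subgroups of one abelian group. A morphism between two of them is a homomorphism that respects the filtrations.

Let $L=\bigoplus_{i<\theta}P_i$, so that $L(j)$ has a basis $\{e_i:i\geq j\}$. Let $K(j)\subseteq L(j)$ be spanned by the differences $e_i-e_{i'}$ with $i,i'\geq j$. For a finite set $t=\{i_0<\dots<i_n\}\subseteq\theta$, let $L_t=\bigoplus_{i\in t}P_i$. Let $K_t\subseteq L_t$ be generated by the elements $e_{i_r}-e_{i_{r+1}}\in L(i_r)$ for $r<n$. Then
\[K_t\cong\bigoplus_{r<n}P_{i_r},\qquad L_t=K_t\oplus P_{i_n},\]
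and $K$ and $L$ are the directed unions of the $K_t$ and the $L_t$. Thus the inclusion $K\subseteq L$ induces a map
\[ m:\Phi(K)\to\Phi(L)=\bigoplus_{i<\theta}C_i\]
which is a directed colimit of split monomorphisms. We say that \emph{the chain splits} if $m$ is a split monomorphism.

\begin{lemma}\label{chains}\
\begin{enumerate}
\item $\A$ is pure-semisimple if and only if every $\theta$-chain in $\A$ splits, for every infinite regular $\theta$.
\item If $(C_i)_{i<\theta}$ splits, then the canonical map $\varepsilon:\bigoplus_i C_i\to\varinjlim C_i$ has a section.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The forward direction holds because $m$ is a directed colimit of split monomorphisms.

For the converse, apply Fact \ref{acc}.(2) in the category of arrows of $\A$. It is enough to consider a $\theta$-chain of split monomorphisms $A_i\to B_i$. Let $b_{ij}:B_i\to B_j$ be the transition maps and let $p_i:B_i\to C_i$ be the cokernels. The $C_i$ form a chain, with maps $f_{ij}$. Put $A=\varinjlim A_i$.

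Choose $r_i:B_i\to A$ extending the canonical map $A_i\to A$. For $i\le j$ the map $r_i-r_jb_{ij}$ vanishes on $A_i$. So it equals $g_{ij}p_i$ for a unique $g_{ij}:C_i\to A$, and
\[ g_{il}=g_{ij}+g_{jl}f_{ij}\qquad(i\le j\le l).\]
Define a map on $\Phi(K_t)=\bigoplus_{r<n}C_{i_r}$ with components $g_{i_ri_{r+1}}$. By the displayed identity these maps are compatible as $t$ grows. They give $g:\Phi(K)\to A$ with $g\,\Phi(e_i-e_j)=g_{ij}$, where $e_i-e_j$ is taken in $K(i)$.

Let $v$ be a retraction of $m$ and put $h_i=gv\Phi(e_i)$. Then $h_i-h_jf_{ij}=g_{ij}$. Hence the maps $r_i-h_ip_i:B_i\to A$ are compatible with the $b_{ij}$. They induce a retraction $\varinjlim B_i\to A$.

(2) Let $v$ be a retraction of $m$. Since $\Phi(e_i)-\Phi(e_j)f_{ij}$ factors through $m$, the maps $(1-mv)\Phi(e_i)$ are compatible. They induce $\sigma:\varinjlim C_i\to\bigoplus_iC_i$. Since $\varepsilon m=0$, we have $\varepsilon\sigma=1$.
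\end{proof}

\subsection{An object with no indecomposable decomposition}
We will use the following computation twice.

\begin{lemma}\label{idem}
Let $e$ and $q$ be idempotent endomorphisms of an object, with $qeq=eq\neq0$. Then the images of $e$ and $q$ have isomorphic nonzero summands.
\end{lemma}
\begin{proof}
Put $g=eqe$. Then $g^2=e(qeq)e=g$ and $gq=eq\ne0$. So $g$ is a nonzero idempotent. It factors through the images of both $e$ and $q$, so its image is a retract of both.
\end{proof}

\begin{theorem}\label{nonstructure}
Assume $\A$ is not pure-semisimple, and let $\mu$ be an infinite regular cardinal. Then there is $T\in\A$ such that:
\begin{enumerate}
\item $T$ is not a direct sum of objects each of which is indecomposable or $\mu$-presentable.
\item $T$ is not a summand of a direct sum of $\mu$-presentable objects.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{chains} there is a $\theta$-chain $(C_i)$ that does not split. Let $\Phi$ be its functor. Choose $\lambda\geq\mu$ such that $\lambda^\theta=\lambda$ and all $C_i$ are $\lambda^+$-presentable. Put $\kappa=\lambda^+$ and note that $\theta^+<\kappa$. Let
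\[S=\{\gamma<\kappa:\cof(\gamma)=\theta\}.\]
For $\gamma\in S$ choose a strictly increasing cofinal map $\eta_\gamma:\theta\to\gamma$. For $\gamma\ne\gamma'$ let $l(\gamma,\gamma')$ be the least $l$ with $\eta_\gamma(l)\neq\eta_{\gamma'}(l)$.

Call $\eta_\gamma\rest(l+1)$ the \emph{node of $\gamma$ at level $l$}. The nodes of $\gamma$ and $\gamma'$ at level $l$ coincide if and only if $l<l(\gamma,\gamma')$. We work in the group of integer-valued functions on the set of all nodes. Let $e^\gamma_i$ be the characteristic function of the set of nodes of $\gamma$ at levels $\geq i$. Observe that
\begin{equation}\tag{$\dagger$}
\text{for } i\le j<\theta,\text{ the function } e^\gamma_i-e^\gamma_j \text{ depends only on } i \text{ and } \eta_\gamma\rest j.
\end{equation}
For $\alpha\le\kappa$ define a functor $F_\alpha$ by
\[F_\alpha(j)=\langle e^\gamma_i:\gamma\in S\cap\alpha,\ j\le i<\theta\rangle.\]

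\medskip
\noindent\fbox{Claim 1} $F_\alpha\in\F$ for all $\alpha\le\kappa$. If $\alpha<\kappa$, then $\Phi(F_\alpha)$ is $\kappa$-presentable.

\underline{Proof of Claim 1}: Let $J\subseteq S\cap\alpha$ be finite. Let $t=\{i_0<\dots<i_n\}\subseteq\theta$ contain $l(\gamma,\gamma')$ for all distinct $\gamma,\gamma'\in J$, and put $i_{n+1}=\theta$. Let $F_{J,t}$ be the subfunctor generated by the elements $e_i^\gamma\in F_\alpha(i)$ with $\gamma\in J$ and $i\in t$.

For $\gamma\in J$ and $r\le n$, consider the set of nodes of $\gamma$ at levels in $[i_r,i_{r+1})$. By the choice of $t$, any two such sets are equal or disjoint. The characteristic functions of the distinct sets with $i_r\geq j$ form a basis of $F_{J,t}(j)$. So $F_{J,t}$ is a finite direct sum of functors $P_{i_r}$.

Now $F_\alpha$ is the directed union of the $F_{J,t}$. If $\alpha<\kappa$ there are at most $\lambda$ pairs $(J,t)$, so Fact \ref{acc}.(1) applies. This proves Claim 1.

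\medskip
Put $T_\alpha=\Phi(F_\alpha)$ and $T=T_\kappa$. The inclusions induce maps $u_{\alpha\beta}:T_\alpha\to T_\beta$ and $u_\alpha:T_\alpha\to T$. For every limit ordinal $\delta\le\kappa$ we have $T_\delta=\varinjlim_{\alpha<\delta}T_\alpha$.

For each $\beta<\kappa$ there are at most $\lambda$ sequences in $\beta$ of length less than $\theta$. So there is a club $D\subseteq\kappa$ of limit ordinals $\delta$ with the following property:
\begin{itemize}
\item[$(\ddagger)$] if $\gamma\in S$, $j<\theta$ and the range of $\eta_\gamma\rest j$ is a bounded subset of $\delta$, then $\eta_\gamma\rest j=\eta_{\gamma'}\rest j$ for some $\gamma'\in S\cap\delta$.
\end{itemize}

\medskip
\noindent\fbox{Claim 2} If $\delta\in D$ and $\cof(\delta)=\theta^+$, then $u_\delta$ is a split monomorphism.

\underline{Proof of Claim 2}: Let $r$ be multiplication by the characteristic function of the set of nodes whose entries are all below $\delta$. It fixes $F_\delta$.

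Let $\gamma\in S\setminus\delta$. Then $\gamma>\delta$, so there is a least $l$ with $\eta_\gamma(l)\geq\delta$. We have $r(e_i^\gamma)=e^\gamma_i-e^\gamma_l$ for $i<l$, and $r(e_i^\gamma)=0$ for $i\ge l$. The range of $\eta_\gamma\rest l$ is bounded in $\delta$ because $\cof(\delta)>\theta$. By $(\dagger)$ and $(\ddagger)$ we get $r(e^\gamma_i)\in F_\delta(i)$.

So $r:F_\kappa\to F_\delta$ is a retraction, and $\Phi(r)u_\delta=1$. This proves Claim 2.

\medskip
\noindent\fbox{Claim 3} If $\delta\in D\cap S$, then $u_\delta$ is not a split monomorphism.

\underline{Proof of Claim 3}: The functions $e_i^\delta$ for $i<\theta$ are linearly independent. So we may identify $L$ with a subfunctor of $F_\kappa$ by $e_i\mapsto e^\delta_i$. Every proper initial segment of $\eta_\delta$ is bounded in $\delta$. By $(\dagger)$ and $(\ddagger)$ it follows that $K\subseteq F_\delta$.

Let $p$ be multiplication by the characteristic function of the set of nodes of $\delta$. Let $\gamma\in S\cap\delta$ and $l=l(\gamma,\delta)$. Then $p(e_i^\gamma)=e^\delta_i-e^\delta_l$ for $i<l$, and $p(e^\gamma_i)=0$ for $i\ge l$. Hence $p:F_\delta\to K$ is a retraction.

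If $w:T\to T_\delta$ satisfied $wu_\delta=1$, then the composite
\[\Phi(L)\longrightarrow T\xrightarrow{\ w\ }T_\delta\xrightarrow{\ \Phi(p)\ }\Phi(K)\]
would be a retraction of $m$. This contradicts the choice of the chain and proves Claim 3.

\medskip
\noindent\fbox{Claim 4} Every indecomposable summand $X$ of $T$ is $\kappa$-presentable.

\underline{Proof of Claim 4}: Let $X$ be the image of the idempotent $e$. Since $e\ne0$, there is $\alpha_0<\kappa$ with $eu_{\alpha_0}\ne0$. By Claim 1, for each $\alpha<\kappa$ the map $eu_\alpha$ factors through $u_{\alpha'}$ for some $\alpha'<\kappa$. Choose $\delta\in D$ of cofinality $\theta^+$, above $\alpha_0$ and closed under $\alpha\mapsto\alpha'$.

By Claim 2 there is $w$ with $wu_\delta=1$. Put $q=u_\delta w$. For $\alpha<\delta$ the map $eu_\alpha$ factors through $u_\delta$, so $qeu_\alpha=eu_\alpha$. Passing to the colimit gives $qeu_\delta=eu_\delta$. Thus $qeq=eq$, and $eq\neq0$ because $\delta>\alpha_0$.

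By Lemma \ref{idem}, a nonzero summand of $X$ is a retract of $T_\delta$. As $X$ is indecomposable, $X$ itself is a retract of $T_\delta$. This proves Claim 4.

\medskip
\noindent\fbox{Claim 5} $T$ is not a retract of a direct sum of $\kappa$-presentable objects.

\underline{Proof of Claim 5}: Suppose $X=\bigoplus_{a\in I}X_a$ with every $X_a$ $\kappa$-presentable, and that $\sigma:T\to X$ and $\pi:X\to T$ satisfy $\pi\sigma=1$. For each $a\in I$ choose $\beta_a<\kappa$ and $w_a:X_a\to T_{\beta_a}$ with $u_{\beta_a}w_a=\pi\rest X_a$. For $\beta<\kappa$ define $w^\beta:X\to T_\beta$ to be $u_{\beta_a\beta}w_a$ on $X_a$ if $\beta_a<\beta$, and $0$ on $X_a$ otherwise.

Let $\alpha<\kappa$. The map $\sigma u_\alpha$ factors through $\bigoplus_{a\in J}X_a$ for some $J$ of size less than $\kappa$. Take $\beta<\kappa$ above $\alpha$ and above all $\beta_a$ with $a\in J$. Then
\[u_\beta w^\beta\sigma u_\alpha=u_\alpha,\qquad\text{and}\qquad w^{\beta'}\sigma u_\alpha=u_{\beta\beta'}w^\beta\sigma u_\alpha\ \text{ for }\beta\le\beta'<\kappa.\]
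The first equation says that $w^\beta\sigma u_\alpha$ and $u_{\alpha\beta}$ become equal in $T$. Since $T_\alpha$ is $\kappa$-presentable, they become equal at some stage below $\kappa$. So there is $\alpha^*<\kappa$ such that $w^{\beta'}\sigma u_\alpha=u_{\alpha\beta'}$ whenever $\alpha^*\le\beta'<\kappa$.

Choose $\delta\in D\cap S$ closed under $\alpha\mapsto\alpha^*$. Then $w^\delta\sigma u_\alpha=u_{\alpha\delta}$ for all $\alpha<\delta$, and so $w^\delta\sigma u_\delta=1$. This contradicts Claim 3 and proves Claim 5.

\medskip
Every $\mu$-presentable object is $\kappa$-presentable. So (2) follows from Claim 5, and (1) follows from Claims 4 and 5.
\end{proof}

\subsection{Decompositions in pure-semisimple categories}
We turn to the structure side. The next lemma says that all endomorphism rings are exchange rings in the sense of \cite{nic}. Its last step is the standard argument on mutual supplements; compare \cite[41.14]{wis}.

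\begin{lemma}\label{exchange}
Assume $\A$ is pure-semisimple. Let $X\in\A$, $R=\End(X)$ and $f\in R$. There is an idempotent $g\in Rf$ with $1-g\in R(1-f)$. In particular, $R$ is local if $X$ is indecomposable.
\end{lemma}
\begin{proof}
Consider the pairs $(I,J)$ of principal left ideals with $I\subseteq Rf$, $J\subseteq R(1-f)$ and $I+J=R$, ordered by inclusion. We first show that there is a minimal pair.

Suppose there is none. We construct two chains of morphisms out of $X$, namely $y_\alpha:X\to Y_\alpha$ and $z_\alpha:X\to Z_\alpha$, such that each $(y_\alpha,z_\alpha):X\to Y_\alpha\oplus Z_\alpha$ is a split monomorphism. This says exactly that the left ideals
\[I_\alpha=\Hom(Y_\alpha,X)y_\alpha,\qquad J_\alpha=\Hom(Z_\alpha,X)z_\alpha\]
have sum $R$. These left ideals decrease with $\alpha$.

Start with $y_0=f$ and $z_0=1-f$. At limit stages take colimits, using pure-semisimplicity. Given stage $\alpha$, write $1=g+h$ with $g\in I_\alpha$ and $h\in J_\alpha$. There is a pair $(Rg',Rh')$ strictly below $(Rg,Rh)$. Put $Y_{\alpha+1}=Z_{\alpha+1}=X$, $y_{\alpha+1}=g'$ and $z_{\alpha+1}=h'$. These maps factor through $y_\alpha$ and $z_\alpha$, which provides the transition maps. The pairs $(I_\alpha,J_\alpha)$ then decrease strictly for $(|R|+\aleph_0)^+$ steps, which is impossible.

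Let $(I,J)$ be minimal and write $1=g+h$ with $g\in I$ and $h\in J$. By minimality $I=Rg$ and $J=Rh$. Since $g^2+(1+g)h=1$, minimality also gives $g=cg^2$ for some $c\in R$. Put $h'=1-cg$. Then $h'g=0$, so $h'=h'h\in Rh$. As $Rg+Rh'=R$, minimality gives $h\in Rh'$. Hence $hg=0$, and $g$ is idempotent.

If $X$ is indecomposable, then $g\in\{0,1\}$, so $f$ or $1-f$ has a left inverse. In a nonzero ring with only trivial idempotents, left invertible elements are invertible. So $R$ is local.
\end{proof}

Let $X$ have a local endomorphism ring, with residue division ring $\Delta$. The maps $X\to M$ that are not split monomorphisms form a subgroup of $\Hom(X,M)$. Let $H_X(M)$ be the quotient. Then $H_X$ is an additive functor from $\A$ to right $\Delta$-vector spaces. We have $H_X(X)=\Delta$, and $H_X(M)\neq0$ if and only if $X$ is a retract of $M$.

\begin{lemma}\label{azumaya}
Assume $\A$ is pure-semisimple and let $X\in\A$ be indecomposable. Then $H_X$ preserves direct sums.
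\end{lemma}
\begin{proof}
The map $\bigoplus_aH_X(M_a)\to H_X(\bigoplus_aM_a)$ is injective, as one sees by applying the projections.

For surjectivity, let $x:X\to\bigoplus_aM_a$. For a finite set $J$ of indices, let $x_J:X\to\bigoplus_{a\notin J}M_a$ be the projection of $x$. The maps $x_J$ form a directed system with colimit $X\to0$. This is not a split monomorphism, so some $x_J$ is not one either. The class of $x$ then lies in $\bigoplus_{a\in J}H_X(M_a)$.
\end{proof}

Call a set $\{Y_a\}$ of nonzero summands of $M$ \emph{independent} if $\bigoplus_{a\in J}Y_a\to M$ is a split monomorphism for every finite $J$. This property has finite character, so Zorn's lemma applies to it. If $\A$ is pure-semisimple, the map from the whole direct sum to $M$ is also a split monomorphism.

\begin{theorem}\label{decomposition}
Assume $\A$ is pure-semisimple.
\begin{enumerate}
\item Every $M\in\A$ has the form $(\bigoplus_aX_a)\oplus Y$, where each $X_a$ has a local endomorphism ring and $Y$ has no indecomposable summand.
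\item In every such decomposition, an indecomposable $X$ occurs exactly $\dim H_X(M)$ times.
\item If $Y\in\A$ has no indecomposable summand and $H:\A\to\mathrm{Ab}$ is additive and preserves direct sums, then $H(Y)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take a maximal independent set of indecomposable summands. Its direct sum is a summand of $M$. By maximality a complement has no indecomposable summand. The endomorphism rings are local by Lemma \ref{exchange}.

(2) This follows from Lemma \ref{azumaya}.

(3) Suppose $0\ne\xi\in H(Y)$. Take an independent set $\{Y_a\}$ that is maximal subject to $\xi\notin\bigoplus_aH(Y_a)$, where this group is viewed inside $H(Y)$. Write $Y=(\bigoplus_aY_a)\oplus Y'$.

Since $H$ preserves direct sums, $\xi$ has a nonzero component in $H(Y')$. So $Y'$ is nonzero, and $Y'=U\oplus V$ with $U,V\neq0$. We may assume that $\xi$ has a nonzero component in $H(V)$. Then $U$ can be added to the independent set, contradicting maximality.
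\end{proof}

We can now characterize pure-semisimplicity.

\begin{theorem}\label{pss}
For an accessible additive category $\A$ with directed colimits the following are equivalent.
\begin{enumerate}
\item $\A$ is pure-semisimple.
\item $\A=\Add(M)$ for some object $M$.
\item There is a set $\mathcal S$ of objects such that every object is a direct sum of copies of members of $\mathcal S$.
\item There is a set $\mathcal S$ of objects such that every object is a direct sum of indecomposable objects and copies of members of $\mathcal S$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) Choose a set of objects of which every object is a directed colimit, and let $M$ be its direct sum. By Lemma \ref{chains}, $\Add(M)$ is closed under colimits of $\theta$-chains for all infinite regular $\theta$. By Fact \ref{acc}.(2) it is closed under directed colimits. So $\Add(M)=\A$.

(1) $\Rightarrow$ (3) Let $\A=\Add(M)$, where $M$ is $\kappa$-presentable for an uncountable regular $\kappa$. Let $\mathcal S$ be the set of summands of $M^{(\kappa)}$. By the argument of Theorem \ref{decomposition}.(1), it suffices to show that every $Y\neq0$ has a nonzero summand isomorphic to a member of $\mathcal S$.

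Write $Y$ as the image of an idempotent $e$ of $M^{(I)}$. The restriction of $e$ to any one copy of $M$ factors through a sum of fewer than $\kappa$ copies. Start with a copy on which $e$ is nonzero and close off in $\omega$ steps. This gives $J\subseteq I$ of size less than $\kappa$ such that the projection $q$ onto $M^{(J)}$ satisfies $qeq=eq\neq0$. Now apply Lemma \ref{idem}.

(3) $\Rightarrow$ (4) is clear.

(2) $\Rightarrow$ (1) and (4) $\Rightarrow$ (1) Apply Theorem \ref{nonstructure}, with $\mu$ so large that $M$, respectively every member of $\mathcal S$, is $\mu$-presentable.
\end{proof}

\subsection{Grothendieck categories and the main theorem}
When directed colimits are exact, the indecomposables satisfy a chain condition.

\begin{lemma}\label{noeth}
In a pure-semisimple Grothendieck category, direct sums of injectives are injective and every indecomposable object is noetherian.
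\end{lemma}
\begin{proof}
Consider the embedding of a direct sum of injectives into its injective hull. It is the directed colimit of its restrictions to the finite partial sums, and these split. So the embedding splits, which proves the first assertion.

Let $X$ be indecomposable and let $X_0\subseteq X_1\subseteq\cdots$ be subobjects with union $X'$. Let $I_n$ be an injective hull of $X'/X_n$. On each $X_l$, the natural maps $X'\to I_n$ vanish for all $n\geq l$. So they define a morphism $X'=\varinjlim X_l\to\bigoplus_nI_n$. By the first assertion it extends to $\varphi:X\to\bigoplus_nI_n$.

Put $Y_l=\varphi^{-1}(\bigoplus_{n<l}I_n)$. Looking at the $l$-th component gives $Y_l\cap X'\subseteq X_l$. Since directed colimits are exact, $X=\bigcup_lY_l$.

By Lemma \ref{chains} the map $\bigoplus_lY_l\to X$ has a section. By Lemma \ref{azumaya}, the class of the identity in $H_X(X)$ therefore comes from $H_X(Y_l)$ for some $l$. So an automorphism of $X$ factors through $Y_l$. Hence $Y_l=X$ and $X'=X_l$.
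\end{proof}

\begin{theorem}\label{main}
For an accessible additive category $\A$ with directed colimits the following are equivalent.
\begin{enumerate}
\item Every object is a direct sum of indecomposable objects.
\item $\A$ is pure-semisimple and every nonzero object has an indecomposable summand.
\item There is a set of objects with local endomorphism rings such that every object is a direct sum of copies of them, with uniquely determined multiplicities.
\end{enumerate}
If $\A$ is a Grothendieck category, one can add:
\begin{enumerate}
\item[(4)] Every object is a direct sum of noetherian objects.
\end{enumerate}
In particular, a Grothendieck category satisfying \textup{(1)} is locally noetherian.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) By Theorem \ref{nonstructure}.

(2) $\Rightarrow$ (3) Existence and uniqueness of the decompositions follow from Theorem \ref{decomposition}. It remains to bound the indecomposables. By Theorem \ref{pss} we have $\A=\Add(M)$ for some $M$. If $X$ is indecomposable, then $H_X(M^{(I)})\neq0$ for some $I$. By Lemma \ref{azumaya}, $H_X(M)\ne0$. So every indecomposable is isomorphic to a summand of $M$, and these form a set.

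(3) $\Rightarrow$ (1) is clear.

Now let $\A$ be a Grothendieck category. Conditions (1) and (2) imply (4) by Lemma \ref{noeth}. Condition (4) implies (1) because a noetherian object is a finite direct sum of indecomposables.
\end{proof}

Without a supply of indecomposables, the category separates into two factors.

\begin{theorem}\label{product}
Every pure-semisimple Grothendieck category is equivalent to a product $\G_d\times\G_c$, where every object of $\G_d$ is a direct sum of noetherian objects and $\G_c$ has no indecomposable object.
\end{theorem}
\begin{proof}
Let $\G_d$ consist of the direct sums of noetherian objects, and let $\G_c$ consist of the objects without indecomposable summands. By Theorem \ref{decomposition} and Lemma \ref{noeth}, every object is the direct sum of an object of $\G_d$ and an object of $\G_c$. It remains to show that there are no nonzero maps between the two classes. Since direct sums embed in direct products, it is enough to treat a noetherian $N$ and an object $Y\in\G_c$.

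The functor $\Hom(N,-)$ preserves direct sums. So $\Hom(N,Y)=0$ by Theorem \ref{decomposition}.(3).

Suppose $\Hom(Y,N)\neq0$. Then there is an exact sequence $0\to Z\to Y\to Q\to0$ with $Q$ simple. By the previous paragraph $Z$ has no nonzero noetherian subobject, so $Z\in\G_c$ by Lemma \ref{noeth}. A direct sum of injective resolutions is an injective resolution, so $\Ext^1(Q,-)$ preserves direct sums. Hence $\Ext^1(Q,Z)=0$ by Theorem \ref{decomposition}.(3). Then $Q$ embeds in $Y$, which contradicts the previous paragraph.
\end{proof}

For classes of modules no accessibility assumption is needed.

\begin{cor}\label{modules}
Let $\A$ be a class of modules over a ring, closed under isomorphisms, finite direct sums and direct limits. Every member of $\A$ is a direct sum of indecomposable modules if and only if $\A$ is pure-semisimple. In that case the indecomposable members have local endomorphism rings and the decompositions are unique.
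\end{cor}
\begin{proof}
Hypothesis \ref{hyp} holds with $\B$ the category of all modules. The forward direction is Theorem \ref{nonstructure}. The rest follows from Theorem \ref{decomposition}, where part (3), applied to the forgetful functor, shows that $Y=0$.
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{main} are needed in the following sense.
\begin{enumerate}
\item Closure under directed colimits cannot be dropped. Projective modules over a Dedekind domain with nontrivial class group are direct sums of indecomposables, but not uniquely.
\item Outside Grothendieck categories the indecomposables need not be finitely presentable. The $p$-adically complete torsion-free abelian groups form a locally presentable additive category in which every object is a direct sum of copies of $\Z_p$. The colimit of $\Z_p\xrightarrow{p}\Z_p\xrightarrow{p}\cdots$ in this category is zero, so $\Z_p$ is not finitely presentable.
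\item Pure-semisimplicity alone does not provide indecomposables. A Grothendieck category in which every monomorphism splits may have none \cite[\S V.6]{ste75}. So the factor $\G_c$ of Theorem \ref{product} can be nonzero. We do not classify these factors.
\item By Theorem \ref{example}, decomposing only the injective objects does not produce even one nonzero noetherian object.
\end{enumerate}
\end{remark}

\end{document}
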